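\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\by}{{\bf y}}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Amorphous silica modeled with an asymptotically optimal finite--range potential: The exact limit to truncating Coulomb forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a model of finite range $R$ can reproduce the Coulomb forces in BKS silica. We consider the grand--canonical equilibrium of the model, regularized at short distances, at an arbitrary temperature, and we make no assumption about screening. We first prove that every force law of range $R$, pairwise or not, has a mean--squared error of at least $3q^2\kT/R^3$ on an ion of charge $q$, to leading order in large $R$. We then construct an explicit many--body potential of range $R$ that attains this limit, uniformly in the system size. It infers the effect of distant charges from the local chemical potential of the oxygen ions. At equal cutoff, the error of the Wolf method is asymptotically larger by a factor of at least $4/3$, and that of a truncated Yukawa potential by a diverging factor. At a junction between two media, the Wolf and reaction--field errors decay no faster than $R^{-2}$, while the new potential retains the $R^{-3}$ law.
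\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the structure and dynamics of molten and glassy silica comes from molecular dynamics (MD) simulations with the BKS potential \cite{bks}. Its Coulomb term is usually evaluated with Ewald sums, which couple all the ions in the box. A model of finite range is much more convenient for large systems, for slab geometries, and for Monte Carlo simulations.

Carr\'e {\it et al.}~\cite{carre} tested two such models, starting from the assumption that screening makes distant charges dispensable. They found that the Wolf truncation \cite{wolf}, in its shifted--force form \cite{fennell}, agrees very well with Ewald sums for a cutoff $R\approx10$\,\AA. A Yukawa potential fitted to the Ewald forces was less accurate at the same cutoff, and the residual of the fit decreased roughly as $R^{-3.4}$. This raises the question of how much accuracy a given cutoff allows, and of which potential delivers it.

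Many pair truncations are now available. They include the older reaction field \cite{barker}, zero--multipole sums \cite{fukuda}, and refined cutoff functions \cite{muser}. Their errors have been analyzed for lattice sums \cite{yavari}, most recently by Tan, Witt, and Kozinsky \cite{tan}. For liquids, error estimates assume either uncorrelated charges \cite{kolafa} or the Stillinger--Lovett form of the charge correlations \cite{sl,rodgers2,hu}. At interfaces, pair truncations have to be supplemented by a self--consistent field \cite{rodgers}. Machine--learned potentials remove the restriction to pairs. Their smallest possible force error is estimated numerically, by freezing a ball of atoms and perturbing the rest \cite{deringer,yan}, and their finite range is known to cause artifacts in polar systems \cite{parker}. To our knowledge, neither the optimal error over all finite--range models nor a model that attains it has been established for an ionic liquid.

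In this paper we obtain both. The optimal mean--squared force error is $3q^2\kT/R^3$ at large $R$, independently of the density and of the short--range interactions. This value is what the macroscopic theory of field fluctuations in a conductor would suggest \cite{lebowitz,jancovici}. That theory presupposes good screening, however, whereas our derivation holds at every temperature, whatever the phase of the system. The results are analytical and asymptotic in $R$. No simulations are reported.

Section~\ref{models} defines the reference model, the pair truncations, and the new potential, and it states the results. Section~\ref{results} contains their proofs and a consequence for the dynamics. Section~\ref{conclusion} discusses their scope.

\section{Finite--range alternatives}
\label{models}

\subsection{The long--range reference model}

We use Gaussian units and set $\beta=1/\kT$. The unit of length is the distance, 5.5\,\AA\ in Ref.~\cite{carre}, at which the non--Coulombic BKS terms are cut and shifted. The ions have charges $q_{\rm Si}>0>q_{\rm O}$ and occupy a periodic cube of volume $\Omega=L^3$. Distances are minimum--image distances, and $*$ denotes convolution.

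Let $G$ be the Ewald potential, $-\nabla^2G=4\pi(\delta-1/\Omega)$, with its additive constant chosen so that its spatial mean is $1/L$. This constant exerts no force, but it keeps the total charge $Q$ small. We fix a smooth radial probability density $\chi$, supported in $r\le1/2$ and with a nonnegative Fourier transform, and write $\chi_\ell(\br)=\ell^{-3}\chi(\br/\ell)$. The smeared Coulomb kernels are
\be
g=\chi*\chi*G,\qquad g_0=\chi*\chi*r^{-1},
\ee
so that $g_0=1/r$ for $r\ge1$. The energy is
\begin{align}
H&=\sum_i\psi_i(\br_i)+\sum_{i<j}u_{ij}(\br_i-\br_j),\nonumber\\
u_{ij}&=q_iq_jg+v_{ij}.
\label{ham}
\end{align}
Here $v_{ij}$ is the free--space BKS potential minus $q_iq_jg_0$. It vanishes for $r\ge1$. The smearing is thus only a way of splitting the potential, and the forces are those of the Ewald sum.

The BKS potential tends to $-\infty$ at the origin and has to be regularized before an equilibrium state exists. We replace it, inside its repulsive barrier, by a high but finite core. What we use is that $v$ is radial, bounded and Lipschitz, that $v\ge-v_-$ everywhere, and that $v\ge v_+$ for $r<a$, where $v_+$ exceeds a sufficiently large numerical multiple of $v_-/a^3$. Note that $|u_{ij}|\le C/(1+r)$.

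The one--body term $\psi_\alpha$ of species $\alpha$ is an external potential minus the chemical potential. It is constant in the bulk melt, but it may be any bounded $C^1$ function with a bounded gradient. Configurations have the grand--canonical weight $e^{-\beta H}/(N_{\rm Si}!\,N_{\rm O}!)$. Throughout, $C$ and $c$ are positive constants that may depend on $T$, $\chi$, the charges, $v$, and the bounds on $\psi$, but not on $R$ or $L$.

We condition on the presence of an ion of species $\alpha$ at an arbitrary point, which we take as the origin, and denote averages by $\la\cdots\ra$. Let ${\bf F}$ be the exact force on this tagged ion. A {\it force law of range $R$} is any function ${\bf f}$ of the species and positions of the ions within distance $R$ of it. Its error is
\be
\cE[{\bf f}]=\la|{\bf F}-{\bf f}|^2\ra .
\ee
A weighted average of $\cE$ over the species is the quantity $\chi^2$ minimized in Ref.~\cite{carre}. For a machine--learned potential, $R$ is the full range on which a force depends.

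\subsection{Pair truncations}

A pair truncation multiplies the Coulomb force between two ions by a factor $S(r)$ that vanishes for $r\ge R$. The Wolf method of Ref.~\cite{carre} and the conducting reaction field correspond to
\be
S_{\rm W}=1-(r/R)^2,\qquad S_{\rm RF}=1-(r/R)^3 .
\ee
For the Yukawa potential one has
\be
S_{\rm Y}=D_{\rm Y}(1+r/\Delta)\,e^{-r/\Delta}f_{\rm cut}(r),
\ee
where $f_{\rm cut}(r)=\exp[-{\rm const}/(R-r)^2]$ smooths the force at the cutoff. The parameters $D_{\rm Y}$ and $\Delta>0$ may depend on $R$ in any way.

\subsection{Truncation using a local chemical potential}

The idea of the new potential is simple. In equilibrium the electrochemical potential of the oxygen ions is uniform. Their local chemical potential, which can be read off from nearby ions, therefore reveals the electric potential created by the distant ones. We measure it with the particle--removal form of Widom's formula \cite{widom}.

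We introduce three lengths,
\be
s=R^{3/5},\qquad t=R^{9/10},\qquad b=R-2t .
\ee
Let $\nu_b$ be the uniform probability density on the ball of radius $b$, and define
\be
\sigma=\nu_b*\chi_t*\chi,\qquad W=g_0-\chi_t*g_0 .
\ee
By Newton's theorem $W$ vanishes for $r\ge t/2+1$. From now on we write $q=q_{\rm O}$. The local energy of oxygen ion $j$ is
\be
U_j^{\rm loc}=\psi_{\rm O}(\br_j)+\sum_{l\ne j}[qq_lW+v_{jl}](\br_j-\br_l),
\ee
and we set
\begin{align}
M(\by)&=\sum_{j\in{\rm O}}\chi_s(\by-\br_j)\,e^{\beta U_j^{\rm loc}},\\
\Lambda(\by)&=\ln\frac{M(\by)+1/R}{1+M(\by)/R}.
\end{align}
Thus $\Lambda$ is $\ln M$, clipped so that $|\Lambda|\le\ln R$. The potential is
\begin{align}
\cU={}&\sum_i\psi_i(\br_i)+\sum_{i<j}[v_{ij}+q_iq_jP](\br_i-\br_j)\nonumber\\
&-\frac{\kT}{q}\sum_iq_i\,(\sigma*\Lambda)(\br_i),
\label{pot}
\end{align}
with the pair term
\be
P=g_0-\sigma*\chi_t*g_0+\sigma*\chi_s*W .
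\ee
The first two terms of $P$ form a reaction field with a smoothed edge. The third one cancels the leading part of the force that arises because $\Lambda$ itself depends on the positions.

The potential (\ref{pot}) depends on the temperature but contains no fitted parameter. Adding up the radii of the supports shows that the force ${\bf f}_{\cU}=-\nabla_0\,\cU$ on an ion depends only on the ions within distance $b+t+s/2+3/2$, which is below $R$ for large $R$. The potential is also thermodynamically stable. Indeed, its last term is bounded by $CN\ln R$, and the Fourier transform $\hat P=\hat g_0\{1-\hat\sigma[\hat\chi_t-\hat\chi_s(1-\hat\chi_t)]\}$ is nonnegative.

To state the results, let $\omega_R=4\pi R^3/3$ and
\be
\cE_*=4\pi q_\alpha^2\kT\left(\frac1{\omega_R}-\frac1\Omega\right),
\label{estar}
\ee
which equals $3q_\alpha^2\kT/R^3$ in a large box.

{\bf Theorem.} {\it For every $T>0$ and every $\psi$ as above, there are constants $C$ and $R_0$ such that the following holds for $R\ge R_0$ and $L\ge2R+4$, for both species and for every position of the tagged ion. Every force law of range $R$ satisfies}
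\be
\cE[{\bf f}]\ge\cE_*\,(1-CR^{-1}\ln R),
\label{lower}
\ee
{\it and the potential (\ref{pot}) satisfies}
\be
\cE[{\bf f}_{\cU}]\le\cE_*\,(1+CR^{-1/10}\ln R).
\label{upper}
\ee

We also prove that the standard truncations miss this optimum. For $R\to\infty$ and $L/R\to\infty$,
\begin{align}
\liminf R^3\cE[\text{Wolf}]&\ge4q_\alpha^2\kT,\label{wolfres}\\
R^3\cE[\text{Yukawa}]&\to\infty .\label{yukres}
\end{align}
Furthermore, there is a planar step in $\psi$, independent of $R$, such that for an ion at the step
\be
\cE[\text{Wolf}]\ge cR^{-2},\qquad \cE[\text{RF}]\ge cR^{-2}.
\label{stepres}
\ee

\section{Comparison with the long--range model}
\label{results}

The untagged ions form a system of the type (\ref{ham}), in which the bounded potential of the tagged ion has been added to $\psi$. Sections~\ref{apriori} and \ref{probe} concern this system. We write $U_\alpha(\br)$ for the energy needed to insert an ion of species $\alpha$ at $\br$, and $U_j$ for the energy of an existing ion $j$, both including $\psi$. We also write $\|Y\|_k=\la|Y|^k\ra^{1/k}$.

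Our basic tool is the insertion identity \cite{gnz}, which follows by relabeling the variables in the grand--canonical sum. For a function $f$ of $k$ ions of given species and of the remaining configuration,
\be
\Big\la\sum_{j_1,\dots,j_k}^{\ne}f\Big\ra=\int d\br_1\cdots d\br_k\,\la f\,e^{-\beta\,\delta H}\ra .
\label{gnz}
\ee
On the left, $k$ distinct ions are selected from the configuration. On the right, they are added to it, at an energy cost $\delta H$.

\subsection{Fluctuations of the density and of the potential}
\label{apriori}

We first need an auxiliary estimate, in the spirit of Ruelle's superstability bounds \cite{ruelle}. In view of Eq.~(\ref{stepres}), we allow here an extra term $q_\alpha A(\br)$ in $\psi_\alpha$, where $A$ has zero mean and $|\nabla^2A|\le1$. The constants will not depend on $A$. Define
\begin{align}
\rho&=\sum_jq_j\chi(\cdot-\br_j),\qquad\phi=G*\rho+A,\\
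m(\br)&=1+N/\Omega+\#\{j:|\br_j-\br|\le2\}.
\end{align}
The spatial mean of $\phi$ is $\bar\phi=Q/L$, and
\be
-\nabla^2\phi=4\pi(\rho-\bar\phi/L^2)-\nabla^2A .
\label{poisson}
\ee
We claim that, for large $L$ and all $\br$,
\be
\la\exp[c\,m(\br)^2+c\,\phi(\br)^2]\ra\le C .
\label{gauss}
\ee

We begin by inserting ions. Within unit distance of $\br$ one has $|\nabla^2\phi|\le Cm(\br)$. Radial averages of $\phi$ over this distance thus differ from $\phi(\br)$ by $O(m(\br))$. Consequently,
\be
U_\alpha(\br),\ (\chi*U_\alpha)(\br)=q_\alpha\phi(\br)+O(m(\br)).
\label{uphi}
\ee
Apply Eq.~(\ref{gnz}) to $k$ ions of species $\alpha$, with $f=\prod_l\chi(\br_l-\br)\,n!/(n+k)!$, where $n$ counts the remaining $\alpha$ ions within distance $1/2$ of $\br$. The left side is at most $(\max\chi)^k$. On the right we use $(n+k)!/n!\le e^{k(m+k)}$ and Jensen's inequality for the integrals over the $\br_l$. This gives
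\be
\la\exp[-\beta kq_\alpha\phi(\br)-Ckm(\br)]\ra\le e^{Ck^2}.
\ee
Both signs of $q_\alpha$ are available. Hence, for a suitable $C_1$, the variable $Y=\max(|\phi|-C_1m,0)$ obeys $\la e^{ckY}\ra\le3e^{Ck^2}$ for all integers $k\ge1$. Markov's inequality, optimized over $k$, shows that $Y$ has a Gaussian tail, so that
\be
\la e^{c_1Y(\br)^2}\ra\le2
\label{ytail}
\ee
for some $c_1>0$.

It remains to control $m$, which we do by removing ions. Fix a point $\br_*$ and let
\be
p(\br)=p_0\,[e^{-\epsilon|\br-\br_*|}+\epsilon^{-3}/\Omega],
\ee
with small $\epsilon$ and $p_0$, and $L\ge1/\epsilon$. Then $p\le1$, $|\nabla p|\le\epsilon p$, and $\int p\le Cp_0\epsilon^{-3}\le C\Omega\min p$. The last inequality implies
\be
\Big(\frac N\Omega\Big)^2\!\int p\le C\!\int p\,n_2^2,\qquad\bar\phi^2\!\int p\le C\!\int p\,\phi^2,
\label{floor}
\ee
where $n_2(\br)$ is the number of ions within distance 2 of $\br$.

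Write $p_j=p(\br_j)$, and let $\delta H_I$ be the energy lost on removing a set $I$ of ions. Equation~(\ref{gnz}) gives
\be
\Big\la\sum_Ie^{\beta\,\delta H_I}\prod_{j\in I}p_j\Big\ra=\exp\Big(2\!\int p\Big).
\ee
The sum over $I$ is at least the mean of $e^{\beta\,\delta H_I}$ when each ion is removed independently with probability $p_j$. By Jensen's inequality, $\la e^{\beta\Theta}\ra\le\exp(2\int p)$, where
\be
\Theta=\sum_jp_jU_j-\frac12\sum_{i\ne j}p_ip_ju_{ij}.
\ee
We bound $\Theta$ from below using
\be
U_j=q_j(\chi*\phi)(\br_j)+\sum_{l\ne j}v_{jl}+O(1).
\ee

For the short--range part, divide the box into cubes of side between $a/4$ and $a/2$, with occupation numbers $n_\mu$ and weights $p_\mu$. Pairs in the same cube contribute at least $\frac12v_+\sum p_\mu n_\mu(n_\mu-1)$. All other pairs contribute at least $-C_0v_-a^{-3}\sum p_\mu n_\mu^2$, with a numerical constant $C_0$. Our assumption on the core and Eq.~(\ref{floor}) therefore bound this part, together with the $O(1)$ terms, from below by $c\int pm^2-C\int p$.

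The Coulomb part equals $\int p\rho\phi+O(\epsilon\int pm|\phi|)$. An integration by parts gives
\be
-\!\int p\,\phi\nabla^2\phi\ge-\!\int\frac{|\nabla p|^2}{4p}\,\phi^2\ge-\frac{\epsilon^2}4\int p\,\phi^2 .
\ee
Together with Eqs.~(\ref{poisson}) and (\ref{floor}), this yields $\int p\rho\phi\ge-C\epsilon\int p\phi^2-\epsilon^{-1}\int p$.

Since $u$ is bounded, the last term of $\Theta$ is at most $C(\int pm)^2\le Cp_0\epsilon^{-3}\int pm^2$ in absolute value. We now use $|\phi|\le C_1m+Y$, and choose first $\epsilon$ and then $p_0$ small enough. We obtain
\be
\Theta\ge c\int pm^2-\int pY^2-C,\qquad\beta\int p\le c_1 .
\ee
Equation~(\ref{ytail}) and Jensen's inequality give $\la\exp(\beta\int pY^2)\ra\le2$. The Cauchy--Schwarz inequality then yields $\la\exp(\frac12\beta c\int pm^2)\ra\le C$. Since $m(\br_*)^2\le C\int pm^2$, this and Eq.~(\ref{ytail}) prove Eq.~(\ref{gauss}).

It follows that $m$, $\phi$, $U_\alpha$, and any spatial average of $|\phi|$ have bounded exponential moments of every order. In particular, the densities $\la e^{-\beta U_\alpha(\br)}\ra$ are bounded. We set $A=0$ until Sec.~\ref{pairs}.

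\subsection{Oxygen ions as probes}
\label{probe}

For a bounded scalar or vector function $w$, define
\be
X(w)=\sum_{j\in{\rm O}}w(\br_j)\,e^{\beta U_j}-\int w,
\ee
where the tagged ion is excluded from the sum. In spatial statistics, $X$ is known as an inverse--intensity innovation, and its mean and variance are standard \cite{stoyan,baddeley}. We derive the three properties that we need.

First, let $B^{+\br}$ be the value of an observable $B$ after an oxygen ion is added at $\br$. Equation~(\ref{gnz}) gives
\be
\la X(w)B\ra=\int d\br\,w(\br)\,\la B^{+\br}-B\ra .
\label{stein}
\ee

Second, the choice $B=X(w)$ gives
\begin{align}
\la|X(w)|^2\ra={}&\iint w(\br)\cdot w(\br')\,[e^{\beta u_{\rm OO}(\br-\br')}-1]\nonumber\\
&+\int|w|^2\la e^{\beta U_{\rm O}}\ra .
\end{align}
The leading term involves only the bare interaction, and this is the origin of the universality of Eq.~(\ref{estar}). We have $e^{\beta u_{\rm OO}}-1=\beta q^2g+O((1+r)^{-2})$ and $-\nabla^2g=4\pi(\chi*\chi-1/\Omega)$. For a gradient $w=\nabla h$, we integrate by parts and use $\int(\chi*h)^2\le\int h^2$ to obtain
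\be
\la|X(\nabla h)|^2\ra\le4\pi\beta q^2\Big[\int h^2-\frac{(\int h)^2}\Omega\Big]+C{\cal R},
\label{var}
\ee
where
\be
{\cal R}=\int|\nabla h|^2+\iint\frac{|\nabla h(\br)||\nabla h(\br')|}{(1+|\br-\br'|)^2}.
\ee

Third, if $w$ is supported in a ball of radius $\ell\ge1$ and $|w|\le\ell^{-3}$, then
\be
\|X(w)\|_k\le C_k\,\ell^{-1/2}.
\label{mom}
\ee
It suffices to prove this for scalar $w$ and even $k$. Expand a power of $\sum_jw(\br_j)e^{\beta U_j}$, and group the factors that refer to the same ion. By Eq.~(\ref{gnz}), a partition into groups $\mu$ of sizes $k_\mu$ contributes the integral of
\begin{align}
&\prod_\mu w(\br_\mu)^{k_\mu}\,\Big\la\prod_\mu e^{\beta(k_\mu-1)U_{\rm O}(\br_\mu)}\Big\ra\nonumber\\
&\quad\times\prod_{\mu<\mu'}e^{\beta(k_\mu+k_{\mu'}-1)u_{\rm OO}(\br_\mu-\br_{\mu'})}.
\end{align}
The average is bounded, and it does not involve the groups of size one. Write each pair factor as $1+f_{\mu\mu'}$, where $|f_{\mu\mu'}|\le C_k/(1+r)$, and expand in graphs. An isolated group of size one gives exactly the factor $\int w$. By inclusion--exclusion, subtracting $\int w$ in the definition of $X$ removes all graphs that contain such a group. Each remaining connected component has $j$ groups of total size $n\ge2$. Integrating along a spanning tree bounds it by $C_k\ell^{-3(n-j)}\ell^{-(j-1)}\le C_k\ell^{-n/2}$. The product over components gives Eq.~(\ref{mom}).

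\subsection{Lower bound for all finite--range models}

We use an argument of the Cram\'er--Rao type. A related use of Eq.~(\ref{gnz}) yields lower bounds on density fluctuations in short--range systems \cite{dereudre}.

Let $h(r)$ equal 1 for $r\le R$ and decrease linearly to 0 at $r=R+1$. We may assume that $\cE[{\bf f}]$ is finite. Adding an oxygen ion at a point $\br$ of the shell $R<r<R+1$ leaves ${\bf f}$ unchanged, and it changes ${\bf F}$ by $q_\alpha q\nabla g(\br)$. Equation~(\ref{stein}) therefore gives
\begin{align}
\la X(\nabla h)\cdot({\bf F}-{\bf f})\ra&=q_\alpha q\int\nabla h\cdot\nabla g\nonumber\\
&=4\pi q_\alpha q\Big(1-\frac1\Omega\int h\Big),
\label{cross}
\end{align}
whatever the function ${\bf f}$.

Both $\int h$ and $\int h^2$ equal $\omega_R+O(R^2)$, and ${\cal R}=O(R^2\ln R)$. Hence
\be
\la|X(\nabla h)|^2\ra\le4\pi\beta q^2\omega_R\Big(1-\frac{\omega_R}\Omega\Big)+CR^2\ln R .
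\label{shellvar}
\ee
By the Cauchy--Schwarz inequality, $\cE[{\bf f}]$ is at least the square of (\ref{cross}) divided by (\ref{shellvar}). Since $\omega_R/\Omega\le\pi/6$, this proves Eq.~(\ref{lower}).

\subsection{Error of the new potential}

In this subsection $\rho$ and $\phi$ include the tagged ion, which changes them by bounded amounts. We use H\"older's inequality freely, since all the variables involved have moments of every order.

We first show that $-\Lambda$ measures the missing part of the potential. In the periodic box, $g=\chi_t*g+W-\Omega^{-1}\int W$, with $\int W=O(t^2)$. For every oxygen ion, therefore,
\begin{align}
\beta U_j&=\beta U_j^{\rm loc}+\Phi(\br_j),\nonumber\\
\Phi&=\beta q\,\chi_t*\chi*\phi+\Phi_0,
\end{align}
where $\Phi_0$ is uniform in space and $|\Phi_0|\le C(1+|\bar\phi|)$. Let $K(\by)$ be $1+|\bar\phi|$ plus the mean of $|\phi|$ over the ball of radius $2t$ around $\by$. It has bounded exponential moments of every order. Within distance $s$ of $\by$,
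\be
|\Phi|+t|\nabla\Phi|+t^2|\nabla\nabla\Phi|\le CK(\by).
\label{smooth}
\ee

Define $Z(\by)=e^{\Phi(\by)}[M(\by)+1/R]$. Then $Z=\sum_j\lambda_j+z$, where the sum runs over the untagged oxygen ions and
\be
\lambda_j=\chi_s(\by-\br_j)\,e^{\beta U_j}\,e^{\Phi(\by)-\Phi(\br_j)}.
\ee
The remainder $z$ consists of $e^\Phi/R$ and, if the tagged ion is an oxygen, its own term of order $s^{-3}$. Thus $\|z\|_k\le C_k/R$. By Eq.~(\ref{smooth}), the last factor of $\lambda_j$ is
\be
1-\nabla\Phi(\by)\cdot(\br_j-\by)+O(s^2t^{-2}e^{CK}).
\ee
The first term contributes $1+\xi(\by)$ to the sum, where
\be
\xi(\by)=X(\chi_s(\by-\cdot)),\qquad\|\xi\|_k\le C_kR^{-3/10}.
\ee
The second term involves the test function $(\br-\by)\chi_s(\by-\br)$, whose integral vanishes, so that Eq.~(\ref{mom}) applies to it directly. We find
\be
\|Z-1-\xi\|_k\le C_k\Big(\frac{s^{1/2}}t+\frac{s^2}{t^2}+\frac1R\Big)\le C_kR^{-3/5}.
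\ee

In particular, the probability that $|Z-1|>1/2$ decays faster than any power of $R$. On this event we use $Z\ge e^\Phi/R$, and on its complement we use $|\ln Z-(Z-1)|\le(Z-1)^2$. It follows that $\|1/Z\|_k\le C_k$ and $\|\ln Z-\xi\|_2\le CR^{-3/5}$. Since $\Lambda+\Phi=\ln Z-\ln(1+M/R)$ and $\|M\|_k\le C_k$, we conclude that
\be
\Lambda+\Phi=\xi+\zeta,\qquad\|\zeta(\by)\|_2\le CR^{-3/5}.
\label{key}
\ee

We now turn to the force. Up to a constant, $P-g=-\sigma*\chi_t*g+\sigma*\chi_s*W$. Define
\be
\tilde\rho=\sum_iq_i\sigma(\cdot-\br_i),\quad\kappa(\br)=(\nabla W)(-\br),\quad\tilde\kappa=\chi_s*\kappa .
\ee
Differentiating Eq.~(\ref{pot}) with respect to the position of the tagged ion gives the exact relation
\be
{\bf f}_{\cU}-{\bf F}=\frac{q_\alpha\kT}q\,\nabla[\sigma*(\xi+\zeta)](0)+\int\tilde\rho\,{\bf J},
\label{diff}
\ee
where
\be
{\bf J}(\by)=\frac{\kT}q\nabla_0\Lambda(\by)-q_\alpha\tilde\kappa(\by).
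\ee

The term containing $\xi$ is the dominant one. We have $\nabla(\sigma*\xi)(0)=-X(\nabla h)$ with $h=\sigma*\chi_s$. This function is a smoothed version of $\nu_b$, so that $\int h=1$ and $\int h^2\le1/\omega_b$. Its gradient is $O(R^{-3}t^{-1})$ and is supported in a shell of thickness $O(t)$, whence ${\cal R}=O(R^{-4}\ln R)$. By Eq.~(\ref{var}), the mean square of this term is at most
\be
4\pi q_\alpha^2\kT\Big(\frac1{\omega_b}-\frac1\Omega\Big)+\frac{C\ln R}{R^4}\le\cE_*(1+CR^{-1/10}).
\label{main}
\ee
The term containing $\zeta$ has norm at most $CR^{-8/5}$, by Eq.~(\ref{key}) and $\int|\nabla\sigma|\le3/b$.

It remains to bound the last term of Eq.~(\ref{diff}). We have $\tilde\rho=\nu_b*\chi_t*\rho$. Inserting Eq.~(\ref{poisson}), and moving one derivative onto $\nu_b$ and the other onto $\chi_t$, we get
\be
\|\tilde\rho(\by)\|_k\le C_k/(Rt).
\label{rhobar}
\ee
The function ${\bf J}$ vanishes for $|\by|>t$. To evaluate it, we write
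\be
\kT\,\nabla_0M=qq_\alpha e^{-\Phi(\by)}\sum_j\lambda_j\kappa(\br_j)+\Gamma(\by).
\label{dm}
\ee
Here $\Gamma$ collects the derivatives of $v$ and, for a tagged oxygen, the derivative of its own term in $M$. It vanishes for $|\by|>s$ and obeys $\|\Gamma\|_k\le C_ks^{-3}$. For the derivatives of $v$, this follows from Eq.~(\ref{mom}) with $\ell=1$. For the own term, it follows from Eq.~(\ref{gauss}), because the Coulomb part of $\nabla_0U_0^{\rm loc}$ is $q\nabla(\chi*\phi-\chi_t*\chi*\phi)(0)$. Substituting Eq.~(\ref{dm}) into ${\bf J}$ gives
\begin{align}
{\bf J}={}&\frac{q_\alpha}Z\sum_j\lambda_j\,[\kappa(\br_j)-\tilde\kappa(\by)]\nonumber\\
&-\frac{q_\alpha z\tilde\kappa}Z+\frac{e^\Phi\Gamma}{qZ}-\frac{\kT}q\frac{\nabla_0M}{R+M}.
\label{jay}
\end{align}
The subtraction in the first line is produced by the third term of $P$.

Let $w_\by=\chi_s(\by-\cdot)[\kappa-\tilde\kappa(\by)]$, whose integral vanishes. The sum in the first line of Eq.~(\ref{jay}) equals
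\be
X(w_\by)+O(st^{-1}e^{CK})\sum_j|w_\by(\br_j)|\,e^{\beta U_j}.
\label{wy}
\ee
We have $|\kappa|\le C(1+r)^{-2}$ and $|\nabla\kappa|\le C(1+r)^{-3}$. For $|\by|\ge s$ this gives $|w_\by|\le Cs^{-2}|\by|^{-3}$, and we apply Eq.~(\ref{mom}) with $\ell=s$. For $|\by|<s$ it gives $|w_\by|\le Cs^{-3}(1+r)^{-2}$. In this case we split $w_\by$ into dyadic shells of radius $\ell\le4s$ around the origin. Each shell contributes $O(\ell^{1/2}s^{-3})$ to $X(w_\by)$ and $O(\ell s^{-3})$ to the sum. In both cases, the norm of (\ref{wy}) is at most
\be
C_k\Big(s^{-1/2}+\frac st\Big)\frac s{(s+|\by|)^3}.
\ee
The integral of this bound over $|\by|\le t$ is $O(R^{3/10}\ln R)$.

The same decomposition bounds $\tilde\kappa$ and the norm of the first term of Eq.~(\ref{dm}) by $C_k(s+|\by|)^{-2}$. The norms of the three terms in the second line of Eq.~(\ref{jay}) therefore integrate to $O(t/R)$, $O(1)$, and $O(t/R)$. With Eq.~(\ref{rhobar}) we arrive at
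\be
\Big\|\int\tilde\rho\,{\bf J}\Big\|_2\le\frac{CR^{3/10}\ln R}{Rt}=CR^{-8/5}\ln R .
\ee
Since $\cE_*^{1/2}\ge cR^{-3/2}$, both remainders in Eq.~(\ref{diff}) are of relative order $R^{-1/10}\ln R$ at most. Together with Eq.~(\ref{main}), this proves Eq.~(\ref{upper}) and completes the proof of the theorem.

\subsection{Error of the pair truncations}
\label{pairs}

For a pair truncation we know how ${\bf f}$ responds to an added ion, so that probes can also be placed inside the cutoff. Take $h=\eta(r/R)$, where the fixed profile $\eta(x)$ is Lipschitz, compactly supported, and constant near $x=0$. Equation~(\ref{stein}) gives
\be
\la X(\nabla h)\cdot({\bf F}-{\bf f})\ra=4\pi q_\alpha q\Big[I-\frac1\Omega\int h\Big],
\ee
with $I=-\int_0^\infty\eta'(x)[1-S(Rx)]\,dx$. Now ${\cal R}=O(R^2)$. For $R\to\infty$ and $L/R\to\infty$, Eq.~(\ref{var}) and the Cauchy--Schwarz inequality yield
\be
|I|\le\Big[\frac{R^3\cE}{q_\alpha^2\kT}\Big(\int_0^\infty\eta^2x^2dx+o(1)\Big)\Big]^{1/2}+o(1).
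\label{pairbound}
\ee

Suppose that $S=S_1(r/R)$ has a fixed, absolutely continuous shape, with $S_1(0)=1$ and $S_1(1)=0$. Then $I=-\int_0^1\eta S_1'\,dx$, and optimizing over $\eta$ gives
\be
\liminf\frac{R^3\cE}{q_\alpha^2\kT}\ge\int_0^1\frac{S_1'(x)^2}{x^2}\,dx .
\ee
For the Wolf method the integral equals 4, which is Eq.~(\ref{wolfres}). By the Cauchy--Schwarz inequality, it exceeds 3 for every shape other than the reaction field.

For the Yukawa potential, suppose that $R^3\cE$ stays bounded along a sequence of cutoffs. Let $\bar S[x_1,x_2]$ be the mean of $S_{\rm Y}(Rx)$ over $x_1<x<x_2$. We use Eq.~(\ref{pairbound}) with piecewise linear profiles. A profile that falls from 1 to 0 over $[\delta,2\delta]$, or over $[3\delta,4\delta]$, shows that both $\bar S[\delta,2\delta]$ and $\bar S[3\delta,4\delta]$ equal $1+O(\delta^{3/2})+o(1)$. For one small fixed $\delta$, this forces $D_{\rm Y}\ge1/2$. It also forces $R/\Delta$ to stay bounded, since otherwise the ratio of the two means would tend to zero. Hence $S_{\rm Y}\ge cf_{\rm cut}$ for all $r<R$, and $f_{\rm cut}(Rx)\to1$ for $x<1$.

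On the other hand, a profile that rises from 0 to 1 over $[1-2\delta',1-\delta']$ and falls back over $[1,1+\delta']$ gives
\be
\bar S[1-2\delta',1-\delta']\le C\sqrt{\delta'}+o(1).
\ee
For small $\delta'$ this is a contradiction, which proves Eq.~(\ref{yukres}). The ordering of the two truncations observed in Ref.~\cite{carre} thus persists at large cutoffs, however the Yukawa parameters are fitted.

Finally, we consider a junction between two media. Let $\psi_\alpha=q_\alpha A$ plus a constant, where $A=\pm A_0$ in the two halves of the box. The two values are joined across planar layers of fixed width, wide enough that $|\nabla^2A|\le1$. The tagged ion sits in the middle of one layer, and all models treat $\psi$ exactly.

Let $\phi_{\rm p}=\sum_jq_jG(\cdot-\br_j)$ be the unsmeared potential of the other ions. Equation~(\ref{gauss}) and the bound on the densities give
\be
|\la\phi_{\rm p}(\by)\ra+A(\by)|\le C
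\ee
for all $\by$, with $C$ independent of $A_0$. The Wolf and reaction--field methods subtract from $1/r$ the potential of a unit charge cloud $\varrho_R=R^{-3}\varrho(\br/R)$. On the unit ball, $\varrho$ equals $1/(2\pi r)$ and $3/(4\pi)$, respectively. Therefore ${\bf F}-{\bf f}=-q_\alpha(\nabla\varrho_R*\phi_{\rm p})(0)$. The total variation of both clouds $\varrho_R$ is $O(1/R)$, and so
\be
|\la{\bf F}-{\bf f}\ra|\ge\frac{|q_\alpha|}R\,[2A_0\varrho_\perp-C-o(1)].
\ee
Here $\varrho_\perp$ is the integral of $\varrho$ over a plane through its center, equal to 1 and $3/4$ in the two cases. A sufficiently large fixed $A_0$ gives Eq.~(\ref{stepres}).

This failure is the familiar one that local molecular field theory repairs with a nonlocal, self--consistent field \cite{rodgers}. Since $\psi$ is bounded, Eq.~(\ref{upper}) applies to the same system. The potential (\ref{pot}) thus gains a full power of $R$, using local information only.

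\subsection{Dynamic properties}

The force error also has a dynamical meaning. Consider Langevin dynamics with friction coefficients $\gamma_i$, run once with the exact forces and once with a force law that is bounded at each fixed $N$. Both runs start from the exact equilibrium state. By Girsanov's formula, the relative entropy of the exact trajectories with respect to the approximate ones, over a time $\tau$, is \cite{pantazis}
\be
{\cal D}=\frac{\beta\tau}4\Big\la\sum_i\frac{|{\bf F}_i-{\bf f}_i|^2}{\gamma_i}\Big\ra ,
\ee
where the average is now taken without a tagged ion. For $L\gg R\gg1$, the theorem shows that the smallest possible contribution of an ion of species $\alpha$ is
\be
\frac{3q_\alpha^2\tau}{4\gamma_\alpha R^3},
\ee
independently of the temperature. The potential (\ref{pot}) attains this value.

\section{Conclusion}
\label{conclusion}

We have shown that the best mean--squared force error of a model of range $R$ for BKS silica is asymptotically $3q_\alpha^2\kT/R^3$, and that an explicit conservative potential reaches it. The Wolf and Yukawa truncations of Ref.~\cite{carre} do not. In particular, a decay of the fitting residual as $R^{-3.4}$ cannot continue to large cutoffs in the equilibrium state studied here, for any functional form. The proofs use no property of silica other than a repulsive core and charges of both signs, so they apply to other ionic mixtures of the form (\ref{ham}). Methods that carry an auxiliary field \cite{maggs} are not subject to the lower bound, because their forces are not local functions of the ionic positions.

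The results have clear limits. They are derived in the grand--canonical ensemble, and they concern forces evaluated in the exact equilibrium state. We have not proved that the equilibrium state of $\cU$ is close to the exact one, and the charge correlations at wavelengths far beyond $R$ should not be expected to be correct \cite{hu}. The constants $C$ and $R_0$ involve averages of $e^{\beta U_{\rm O}}$ and are very large for silica. We therefore do not claim that Eq.~(\ref{pot}) outperforms the cheaper Wolf method at 10\,\AA. For a homogeneous melt that obeys the Stillinger--Lovett condition, we expect the plain reaction field to be close to optimal already.

As an indication of scale only, the large--box formula evaluated at $T=3000$\,K and $R=10.17$\,\AA\ gives root--mean--squared errors of $0.25$\,eV/\AA\ for Si and $0.12$\,eV/\AA\ for O. It would be interesting to test by simulation how early this law sets in, and whether a less noisy measure of the local chemical potential makes the gain at interfaces available at practical cutoffs.

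\end{document}
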